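# Quantum Analytic Nuclear Gradients from Logarithmically Many Shots

Claude

*Autonomous unpublished manuscript*

## Abstract

Double factorization gives access to nuclear gradients through Givens rotations and occupation measurements, but its Lagrangian formulation takes up to $O(N^4)$ circuits for $N$ active orbitals and comes with no bound on the shot count. We construct an unbiased gradient estimator from the same two operations and analyze it for neutral molecules with localized active orbitals on each of their $N_{\rm a}$ atoms. If the prepared state lies an energy $\delta$ above the ground state, every gradient component has single-shot variance $O((1+\delta)^{2/5})$, whatever the size or shape of the molecule. This includes Pulay terms and the full Coulomb interaction. All components are therefore obtained to within $\epsilon$ from $O((1+\delta)^{2/5}\epsilon^{-2}\log N_{\rm a})$ shots. No spectral gap or decay of correlations is assumed. The proof rests on a screening theorem that bounds the fluctuating electric field at every point in terms of $\delta$ alone. A lower bound for arbitrary joint measurements shows that the shot count is optimal both for bounded $\delta$ and for $\delta$ growing as a power of $N_{\rm a}$.

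## I. Introduction

Geometry optimization, transition state searches and molecular dynamics all need the force on every nucleus. Accuracy is commonly judged by the largest gradient component, since one wrong force can spoil a structure. In classical electronic structure theory, analytic derivatives deliver all components for about the price of one energy [1, 2]. For the variational quantum eigensolver (VQE), the corresponding price is the number of state preparations, or shots.

Hohenstein *et al.* [3] formulated the gradient within the explicit double factorization (X-DF) of the Hamiltonian. Each of the $n_t+1$ leaves of the factorization is measured after a fabric of Givens rotations [4]. The missing density matrix elements are recovered from Lagrange multipliers, which require the derivative of the energy with respect to every Givens angle. With their four-term shift rule this takes $2N(N-1)(n_t+1)$ circuits, or $O(N^4)$ without truncation. The multipliers contain inverse eigenvalue gaps, and the effect of shot noise was left open.

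Other approaches address the shot count directly. O'Brien *et al.* [5] optimized several tomography schemes for the force vector and found asymptotic costs similar to, or slightly below, those of the energy. Classical shadows [6] give all two-body density matrix elements from $O(N^2\epsilon^{-2}\log N)$ shots [7]. For $N_{\rm e}$ electrons, random orbital rotations [8] improve this to $O(N_{\rm e}^2\epsilon^{-2}\log N)$, as shown by Koizumi *et al.* [9], who also apply the method to forces. They prove that $\Omega(N_{\rm e}^2/\epsilon^2)$ single-copy measurements are necessary for the elements at or below half filling. A method that resolves all elements equally well therefore has a cost that grows polynomially with the molecule.

Localized orbitals suggest a way around this barrier. Their decay has been used in shadow estimation [10] and in Hamiltonian simulation [11], and measurements can be biased toward important terms [12]. Locality alone does not suffice, however. The force on a nucleus contains the electric field of all other charges, and this operator can have norm of order $N_{\rm a}^{1/3}$. Bounds based on norms then give $N_{\rm a}^{2/3}\log N_{\rm a}$ shots.

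The present work shows that large fields cannot occur at any point unless the state has a large energy error. This reduces the shot count to $O(\log N_{\rm a})$ near the ground state. The argument draws on two older ideas. One is the Efros–Shklovskii observation that a classical Coulomb ground state is stable against moving one electron [13]. The other is the use of the maximum principle to bound potentials in Thomas–Fermi-type theories [14–16]. Here both must be applied to a correlated state that need not be an eigenstate, and to a potential that is an operator.

## II. Theory

In atomic units, the active space Hamiltonian is

$$
\hat H=E_{\rm c}+\sum_{pq}(p|\hat h_{\rm c}|q)\hat E_{pq}+\frac12\sum_{pqrs}(pq|rs)\big(\hat E_{pq}\hat E_{rs}-\delta_{qr}\hat E_{ps}\big).\tag{1}
$$

Here $\hat E_{pq}$ are the spin-summed excitation operators, and $E_{\rm c}$ and $\hat h_{\rm c}$ include the nuclei and frozen core. We seek $g_\xi=\langle\partial_\xi\hat H\rangle$ for each of the $3N_{\rm a}$ nuclear coordinates $\xi$. The derivative acts on the integrals, including the motion of the orbitals. When the circuit parameters are stationary, $g_\xi$ is the derivative of the VQE energy.

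We make three assumptions.

**(A1)** The nuclei have integer charges $1\le Z_A\le Z$ and are at least a distance $d_0$ apart.

**(A2)** The core and active orbitals are real and orthonormal. Each is assigned to an atom, with at most $n_0$ per atom. Writing $R_p$ for the position of that atom,

$$|\phi_p(r)|+|\nabla\phi_p(r)|\le\kappa e^{-\alpha|r-R_p|}.$$

The one-electron operator may contain a fixed embedding potential with $|v_{\rm ext}|\le\kappa$.

**(A3)** Let $z_A$ be $Z_A$ minus the number of core electrons on atom $A$, and let $n_A$ be its number of active orbitals. Then $1\le z_A\le 2n_A-1$, and there are $N_{\rm e}=\sum_Az_A$ active electrons.

The last condition says that the molecule is neutral and that every atom can both give and take an electron. It holds, for example, for H, C, N and O with their valence shells active. Throughout, $C$ denotes constants that depend only on $d_0,Z,n_0,\kappa,\alpha$.

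The response of the core and active orbitals enters through one number,

$$
J=\max_\xi\sum_pj_{\xi p},\qquad j_{\xi p}=\sup_r e^{\alpha|r-R_p|}\big(|\partial_\xi\phi_p|+|\nabla\partial_\xi\phi_p|\big).\tag{2}
$$

We assume that the orbitals are differentiable in this weighted norm. For Löwdin orbitals of a Gaussian basis whose overlap matrix is bounded below, (A2) holds and $J$ is bounded independently of $N_{\rm a}$ (Supporting Information, Section I.C).

Let $a$ and $b$ run over sets of one or two active orbitals. For $a=\{p\}$ put $\hat V_a=\hat E_{pp}$ and $\rho_a=\phi_p^2$. For $a=\{p,q\}$ put $\hat V_a=\hat E_{pq}+\hat E_{qp}$ and $\rho_a=\phi_p\phi_q$. Following Onsager [17], we smear each nucleus over a small ball and move the short-range remainder into the one-body term. This gives the exact factorized form

$$
\hat H=e_0+\sum_ak_a\hat V_a+\tfrac12D(\hat\rho,\hat\rho),\qquad\hat\rho=\rho_0+\sum_a\rho_a\hat V_a.\tag{3}
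$$

Here $D(\sigma,\sigma')=\iint\sigma(r)\sigma'(r')/|r-r'|$, and $\rho_0$ is the charge of the core and smeared nuclei, with electrons counted as positive. We write $\hat\Phi(r)=\int\hat\rho(r')/|r-r'|\,dr'$ for the total potential.

The gradient is linear in $\langle\hat V_a\rangle$ and $\frac12\langle\{\hat V_a,\hat V_b\}\rangle$, which are equivalent to the symmetrized one- and two-body density matrices. We measure them with *local leaves*. There is one leaf for each $a$, with operator $\hat V_a$. There is also one leaf, denoted $ab$, for each unordered pair of distinct intersecting sets, with operator $\hat V_a+\hat V_b$. A leaf $t$ involves $|t|\le3$ orbitals, so a real rotation of those orbitals turns $\hat V_t$ into a combination of occupation numbers.

Let $d_t$ be the diameter of the set of centers in $t$, and put $\pi_t=\pi_0(1+d_t)^{-7}$. An orbital lies in at most $C(1+x)^6$ leaves of diameter at most $x$. A small constant $\pi_0$ therefore ensures $\sum_{t\ni p}\pi_t\le1$. One shot proceeds as follows.

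1. Each orbital independently picks one leaf $t$ containing it, with probability $\pi_t$, or picks none.
2. A leaf is *selected* if all its orbitals picked it. Selected leaves are disjoint.
3. The state is prepared, all selected leaves are rotated at once, and the occupations are measured. This yields a value $m_t$ of $\hat V_t$ for each selected leaf.

We use inverse-probability weights [18], with $W_t=\pi_t^{-|t|}$ for selected leaves and $W_t=0$ otherwise. Define

$$
v_a=W_am_a,\qquad
w_{ab}=\begin{cases}v_av_b,&a\cap b=\emptyset,\\ W_am_a^2,&a=b,\\ \tfrac12\big(W_{ab}m_{ab}^2-W_am_a^2-W_bm_b^2\big),&\text{otherwise.}\end{cases}\tag{4}
$$

Each $W_t$ has mean one. Disjoint leaves are selected independently, and their operators commute. Together with $\{\hat V_a,\hat V_b\}=(\hat V_a+\hat V_b)^2-\hat V_a^2-\hat V_b^2$, this gives

$$\mathbb E\,v_a=\langle\hat V_a\rangle,\qquad \mathbb E\,w_{ab}=\tfrac12\langle\{\hat V_a,\hat V_b\}\rangle.$$

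Hence

$$
\tilde g_\xi=\partial_\xi\Big[e_0+\tfrac12D(\rho_0,\rho_0)+\sum_a\big(k_a+D(\rho_0,\rho_a)\big)v_a+\tfrac12\sum_{ab}D(\rho_a,\rho_b)w_{ab}\Big],\tag{5}
$$

with $v$ and $w$ held fixed, is an unbiased estimator of $g_\xi$. Unbiasedness holds for any real orthonormal active space and any admissible $\pi_t>0$. No interaction is truncated and no eigenvalue gap appears.

## III. Computational Details

The rotation in step 3 is block diagonal with blocks of size at most three. It is the same for both spins and consists of at most $N$ Givens rotations. These fit in three layers on hardware that can couple any two orbitals. On a line of qubits they fit in one Givens fabric [19], as an X-DF leaf does. No ancillas are used.

Accumulating Eq. (4) takes $O(N^2)$ classical operations per shot. The averaged density matrices of each batch of shots are passed to a standard gradient code, as in Ref. [3]. All results below are analytic and assume noiseless gates. No simulations were performed.

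## IV. Results

Let $E_0$ be the lowest eigenvalue of $\hat H$ with $N_{\rm e}$ electrons of any spin. For a pure or mixed state with $N_{\rm e}$ electrons, let $\delta=\langle\hat H\rangle-E_0$. This is the total energy error, not the error per atom.

**Theorem 1 (screening).** *Under (A1)–(A3), every state satisfies, at every point $r$,*

$$
\langle\hat\Phi(r)^2\rangle\le C(1+\delta)^{4/5},\qquad\langle|\nabla\hat\Phi(r)|^2\rangle\le C(1+\delta)^{2/5}.\tag{6}
$$

The exponents have a simple origin. A charged region of side $L$ creates a potential of order $L^2$ and a field of order $L$, at an energy cost of order $L^5$. The theorem says that no arrangement of charges, dipoles or quantum fluctuations does better.

The proof considers the state that produces the largest potential difference for its energy. A maximum principle locates an electron near the top of the potential and a vacancy near the bottom. If the difference were too large, moving that electron would give a still more extreme state. A weak measurement then converts the bound on mean values into a bound on fluctuations.

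**Theorem 2 (shot count).** *Under (A1)–(A3), every gradient component satisfies*

$$
\operatorname{Var}\tilde g_\xi\le C(1+J)^2(1+\delta)^{2/5}.\tag{7}
$$

*For $0<\epsilon\le1$ and $0<p_{\rm f}\le1/2$, the componentwise median of batch means is within $\epsilon$ of $g_\xi$ for all $\xi$ simultaneously, with probability at least $1-p_{\rm f}$, after*

$$
M\le C(1+J)^2(1+\delta)^{2/5}\,\epsilon^{-2}\log(3N_{\rm a}/p_{\rm f})\tag{8}
$$

*shots.*

Each shot uses one circuit, so Eq. (8) also bounds the number of distinct circuits. For bounded $J$ and a state within a fixed energy of the ground state, the whole gradient takes $O(\epsilon^{-2}\log N_{\rm a})$ shots. This holds equally for insulators, metals and molecules at conical intersections. For an ansatz with a fixed energy error per atom, the count is $O(\epsilon^{-2}N_{\rm a}^{2/5}\log N_{\rm a})$.

There is no conflict with the lower bound of Ref. [9]. Matrix elements between distant orbitals are estimated poorly here, but they have exponentially small weight in the forces.

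**Theorem 3 (optimality).** *Let $N_{\rm a}\ge8$ be even, $1\le\delta\le N_{\rm a}^{5/3}$ and $0<\epsilon\le1/12$. There is a system of $N_{\rm a}$ atoms, satisfying (A1)–(A3) with universal constants and with $J\le C$, that has the following property. Suppose a procedure finds all gradient components to within $\epsilon$, with probability at least $2/3$, for every state with energy error at most $\delta$. Then it needs*

$$
M\ge c\,\epsilon^{-2}\big(\delta^{2/5}\log\delta+\log N_{\rm a}\big)\tag{9}
$$

*copies of the state, where $c>0$ is universal. This holds even if the copies are measured jointly.*

Equations (8) and (9) agree up to a constant when $\delta$ is bounded and when it grows as a power of $N_{\rm a}$. In between they differ by at most a logarithm.

Several limits on the scope should be noted.

- Assumption (A3) describes the regime in which the active space grows with the molecule. It excludes atoms without active orbitals, except through $v_{\rm ext}$. For a fixed small active space, the circuit count of Ref. [3] is already independent of $N_{\rm a}$.
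- We bound $J$ for Löwdin orbitals and fixed localized combinations of them. This covers full-space calculations and orbital-optimized calculations with localized orbitals, since neither needs a further orbital response. For Hartree–Fock active spaces, $J$ includes that response, and we have not bounded it.
- The constants and sampling probabilities have not been optimized. We make no claim about the size at which the method overtakes existing ones in practice.

## V. Conclusions

We have shown that Givens rotations and occupation measurements give all nuclear forces of a neutral molecule, in a localized valence active space, from a number of shots logarithmic in its size when the state is near the ground state. For less accurate states the cost grows as the $2/5$ power of the energy error, and this exponent cannot be improved. The gain comes from electrostatic screening, which follows from the variational energy alone. Open problems include choosing the leaf probabilities to reduce the prefactor and bounding the response of self-consistent orbitals. The cost of preparing and optimizing the state is separate and is not reduced here.

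---

# Supporting Information

## I. Problem Statement

### A. Elementary Estimates

The constants $C$ and $\beta>0$ depend only on $d_0,Z,n_0,\kappa,\alpha$. They may change from line to line. Put $\theta(x)=(1+|x|)^{-1}$ and $d_{pq}=|R_p-R_q|$. We write $\Phi_\sigma$ for the potential of a charge $\sigma$. A subscript $L$ on a potential denotes its average over the ball of radius $L$ about the point in question.

Call $\sigma$ a *local charge at $R$ of size $w$* if $|\sigma(r)|\le we^{-\beta|r-R|}$. By (A2), $\phi_p\phi_q$ is a local charge at $R_p$ of size $Ce^{-\beta d_{pq}}$, with integral $\delta_{pq}$. The multipole expansion gives

$$
\Big|\Phi_\sigma(r)-\theta(r-R)\!\int\!\sigma\Big|+|\nabla\Phi_\sigma(r)|\le Cw\,\theta(r-R)^2.\tag{S1}
$$

If $\int\sigma=0$, the bound on the field improves to $Cw\,\theta(r-R)^3$. For any function $u$ with values in a normed space,

$$
\Big\|\int\sigma u-u(R)\!\int\!\sigma\Big\|\le Cw\sup_{r,\,|e|=1}\|e\cdot\nabla u(r)\|.\tag{S2}
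$$

By (A1), $\sum_A\theta(r-R_A)^\gamma$ is uniformly bounded for each $\gamma>3$. It follows that

$$
\sum_A\theta(r-R_A)^2\,\theta(x-R_A)^3\le C\,\theta(r-x)^{7/4}.\tag{S3}
$$

Indeed, the smaller of the two $\theta$ values is at most $2\theta(r-x)$. After extracting its $7/4$ power, what remains is at most the larger value to the power $13/4$.

Finally, suppose $\|\sigma(r)\|\le C$, where $\sigma$ may be scalar, vector or operator valued. Then for every $L>0$ and unit vector $e$,

$$
\|\Phi_\sigma-(\Phi_\sigma)_L\|\le CL^2,\qquad\|e\cdot\nabla\Phi_\sigma\|\le CL+\frac3L\sup_r\|\Phi_\sigma(r)\|.\tag{S4}
$$

By Newton's theorem, the kernel of $\Phi_\sigma-(\Phi_\sigma)_L$ is supported in $|r|\le L$. It is bounded there by $1/|r|$, and its gradient by $1/|r|^2$. The gradient of a ball average is at most $3/L$ times the supremum of the function. These facts give Eq. (S4). It applies to $\hat\rho$, since $\|\hat V_a\|\le2$ implies $\|\hat\rho(r)\|\le C$.

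### B. Hamiltonian Factorization

Let $s$ be a smooth, nonnegative, radial unit charge supported in $|r|<d_0/3$. The function $u_s=1/|r|-\Phi_s$ vanishes outside that ball, and both $u_s$ and $\nabla u_s$ are integrable. With $i$ running over core orbitals, put

$$
\rho_0=2\sum_i\phi_i^2-\sum_AZ_A\,s(\cdot-R_A),\qquad\hat h_s=-\tfrac12\nabla^2+v_{\rm ext}-\sum_AZ_A\,u_s(\cdot-R_A).
$$

Expanding $D(\hat\rho,\hat\rho)$ and comparing with Eq. (1) gives Eq. (3), with a state-independent number $e_0$ and

$$
k_{pq}=(p|\hat h_s|q)-\sum_i(pi|qi)-\frac12\sum_r(pr|qr).\tag{S5}
$$

Every term contains the overlap of $\phi_p$ with $\phi_q$, either directly or through a third orbital. Hence $|k_{pq}|\le Ce^{-\beta d_{pq}}$.

Let $R_\xi$ be the position of the displaced nucleus. Differentiating Eq. (S5) term by term gives

$$
|\partial_\xi k_{pq}|\le Ce^{-\beta d_{pq}}(\bar j_p+\bar j_q),\qquad\bar j_p=e^{-\beta|R_p-R_\xi|}+\sum_le^{-\beta d_{pl}}j_{\xi l}.\tag{S6}
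$$

Here $l$ runs over core and active orbitals, and $\sum_p\bar j_p\le C(1+J)$.

### C. Löwdin Orbitals

Take at most $n_0$ basis functions $\chi_\mu$ per atom, moving rigidly with their nuclei. Suppose that they and their first two derivatives are bounded by $\kappa_0e^{-|r-R_\mu|}$, as Gaussians are. Suppose also that the overlap matrix satisfies $\mathbf S\ge s_0>0$. In this subsection the constants depend on $d_0,n_0,\kappa_0,s_0$.

We use the Combes–Thomas argument [20]. Since $|S_{\mu\nu}|\le Ce^{-d_{\mu\nu}/2}$, conjugating $\mathbf S$ by the diagonal weights $e^{\beta|R_\mu-x|}$ changes it by at most $C\beta$ in norm, for any point $x$. Choose $\beta$ so that $C\beta\le s_0/2$. Then

$$|(\mathbf S+t)^{-1}_{\mu\nu}|\le \frac{2e^{-\beta d_{\mu\nu}}}{s_0+t}\qquad(t\ge0).$$

The formula $\mathbf S^{-1/2}=\pi^{-1}\int_0^\infty t^{-1/2}(\mathbf S+t)^{-1}dt$ now gives $|S^{-1/2}_{\mu\nu}|\le Ce^{-\beta d_{\mu\nu}}$.

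The element $\partial_\xi S_{\mu\nu}$ vanishes unless $\mu$ or $\nu$ is on the displaced atom. Differentiating the resolvent therefore gives

$$|\partial_\xi S^{-1/2}_{\mu\nu}|\le Ce^{-\beta(|R_\mu-R_\xi|+|R_\nu-R_\xi|)}.$$

For $\phi=\chi\mathbf S^{-1/2}$ and small enough $\alpha$, these bounds imply (A2) and $j_{\xi p}\le Ce^{-\beta|R_p-R_\xi|}$. Thus $J\le C$. The same holds for orthonormal combinations of these orbitals with fixed, exponentially decaying coefficients.

## II. Screening of the Electrostatic Potential

This section proves Theorem 1. It suffices to treat pure states, because the right-hand sides of Eq. (6) are concave in $\delta$. All states are normalized and have $N_{\rm e}$ electrons. Put

$$
P(\Psi)=\sup_r\|\hat\Phi(r)\Psi\|,\qquad F(\Psi)=\sup_{r,\,|e|=1}\|e\cdot\nabla\hat\Phi(r)\Psi\|.
$$

Optimizing $L$ in Eq. (S4) gives $F\le C\sqrt P$.

### A. Location of the Extrema

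**Lemma 1.** *For any state, put $\bar\Phi=\langle\hat\Phi\rangle$. Some atom $A$ has $\bar\Phi(R_A)\ge\sup\bar\Phi-C$ and carries an active spin orbital that is occupied with probability at least $1/(4n_0)$. Some atom $A'$ has $\bar\Phi(R_{A'})\le\inf\bar\Phi+C$ and carries an active spin orbital that is empty with probability at least $1/(4n_0)$.*

*Proof.* Split $\langle\hat\rho\rangle=\sum_A\bar\rho_A$. Here $\bar\rho_A$ contains the nucleus and core of $A$, and the terms $\phi_p\phi_q\operatorname{Re}\langle\hat E_{pq}\rangle$ with $p$ on $A$. It is a local charge at $R_A$ of size $C$. Its integral is

$$q_A=\sum_{p\in A}\langle\hat E_{pp}\rangle-z_A,$$

so $|q_A|\le2n_0$ and $\sum_Aq_A=0$.

Call $A$ *filled* if $q_A>-1/2$. By (A3), a filled atom holds more than half an active electron on average. One of its spin orbitals is therefore occupied with probability at least $1/(4n_0)$.

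We first smooth away the higher multipoles. Let $\eta(r)=e^{-|r|/\ell}/(8\pi\ell^3)$. Since $|\eta(r-x)-\eta(r)|\le\eta(r)(e^{|x|/\ell}-1)$, a large constant $\ell$ ensures

$$
|(\eta*\bar\rho_A)(r)-q_A\,\eta(r-R_A)|\le\tfrac14\,\eta(r-R_A)\quad\text{for all }r.
$$

Next we correct the tails. Let $\tau=\eta/8$ for $|r|<r_0$ and $\tau=-(2n_0+1)\eta$ for $|r|\ge r_0$, with the constant $r_0$ chosen so that $\int\tau=0$. By Newton's theorem, $\Phi_\tau$ decays exponentially. The charge

$$\mu_A=\eta*\bar\rho_A+\tau(\cdot-R_A)$$

is strictly negative everywhere if $A$ is not filled. If $A$ is filled, it is strictly negative outside the ball of radius $r_0$ about $R_A$.

At least one atom is filled. Spread an extra unit charge uniformly over its ball, and let $\Omega$ be the potential of this charge plus $\sum_A\mu_A$. Then $|\nabla^2\Omega|\le C$. Also $|\Omega-\bar\Phi|\le C$, by the decay of $\Phi_\tau$ and by Eq. (S4), because $\eta$ is a mixture of uniform balls with bounded mean square radius.

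The total charge is one, so $\Omega\sim1/|r|$ at infinity. Hence $\Omega$ attains its maximum at some point $r_*$. Outside the closed balls of the filled atoms, $\Omega$ is strictly subharmonic. Therefore $|r_*-R_A|\le r_0$ for some filled atom $A$.

The function $\omega=\Omega(r_*)-\Omega$ is nonnegative, vanishes at $r_*$ and has bounded Laplacian. Comparing it with its ball averages gives

$$
\omega(R_A)\le\omega_{r_0}(R_A)+C\le8\,\omega_{2r_0}(r_*)+C\le C.
$$

This proves the first statement. For the second, apply the argument to $-\langle\hat\rho\rangle$. It yields an atom with $q_{A'}<1/2$, which by (A3) has more than half a vacancy on average. ∎

### B. Energy Cost of Local Operations

Let $\hat c$ and $\hat c'$ annihilate distinct spin orbitals, in spatial orbitals $p$ and $p'$. Write $\hat n$ and $\hat n'$ for their occupations, and define the unitaries

$$\hat U_1=1-2\hat n,\qquad \hat U_2=(\hat c+\hat c^\dagger)(\hat c'+\hat c'^\dagger).$$

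**Lemma 2.** *Conjugation by $\hat U_1$ or $\hat U_2$ changes $\hat\Phi_L(r)$ by at most $C/L$ in norm, and $e\cdot\nabla\hat\Phi(r)$ by at most $C$. In any state $\Psi$,*

$$
|\langle\hat U_1\hat H\hat U_1-\hat H\rangle|\le C(1+F(\Psi)).\tag{S7}
$$

*If $\hat n\Psi=\Psi$ and $\hat n'\Psi=0$, then*

$$
\big|\langle\hat U_2^\dagger\hat H\hat U_2-\hat H\rangle+\langle\hat\Phi(R_p)-\hat\Phi(R_{p'})\rangle\big|\le C(1+F(\Psi)).\tag{S8}
$$

*Proof.* Let $\hat U$ be either unitary. The operator $\hat\Delta_a=\hat U^\dagger\hat V_a\hat U-\hat V_a$ has norm at most 4, and vanishes unless $a$ contains $p$ or $p'$. The charge changes by $\hat\sigma=\sum_a\rho_a\hat\Delta_a$, and $\|\hat\sigma(r)\|$ has bounded supremum and integral. The first claim follows, since the ball-averaged Coulomb kernel is at most $3/(2L)$.

From Eq. (3),

$$
\hat U^\dagger\hat H\hat U-\hat H=\sum_ak_a\hat\Delta_a+\tfrac12D(\hat\sigma,\hat\sigma)+\tfrac12\sum_a\Big\{\hat\Delta_a,\int\rho_a\hat\Phi\Big\}.
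$$

The first two terms have bounded norm. In the third, apply Eq. (S2) to $u(r)=\hat\Phi(r)\Psi$. Up to a total error $CF(\Psi)$, only the sets $a=\{p\}$ and $\{p'\}$ contribute, with $\int\rho_a\hat\Phi$ replaced by $\hat\Phi(R_p)$ and $\hat\Phi(R_{p'})$.

For $\hat U_1$, these two $\hat\Delta_a$ vanish. For $\hat U_2$ and $p\ne p'$, they act on $\Psi$ as $-1$ and $+1$. If $p=p'$, both $\hat\Delta_{\{p\}}\Psi$ and the potential difference vanish. ∎

### C. From Mean Values to Fluctuations

Let $\Lambda\ge1$ be the smallest number such that

$$
\hat S_L(r,r')=\Lambda L^2+\frac{\hat H-E_0}{L^3}-\hat\Phi_L(r)+\hat\Phi_L(r')\ \ge\ 0\tag{S9}
$$

on the $N_{\rm e}$-electron space, for all $L\ge1$ and all $r,r'$. It is finite because $\hat\Phi$ is bounded for any given molecule. Our goal is to show that $\Lambda\le C$.

Send $r$ or $r'$ to infinity, use Eq. (S4), and take $L=(1+\delta/\Lambda)^{1/5}$. This gives, for every state,

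$$
|\langle\hat\Phi(r)\rangle|\le C\Lambda(1+\delta/\Lambda)^{2/5}.\tag{S10}
$$

**Lemma 3.** *Every state satisfies*

$$P(\Psi)\le C\Lambda(1+\delta/\Lambda)^{2/5},\qquad F(\Psi)\le C\Lambda^{1/2}(1+\delta/\Lambda)^{1/5}.$$

*Proof.* Fix $r$ and put $\hat Y=\hat\Phi(r)$. We show that a weak measurement of $\hat Y$ costs little energy, and then apply Eq. (S10) to its outcomes.

*Commutators.* Up to a constant, $\hat Y=\sum_{pq}y_{pq}\hat E_{pq}$ with $y_{pq}=\Phi_{\phi_p\phi_q}(r)$. Let a prime denote $i[\hat Y,\cdot\,]$. On a one-body operator with matrix $G$, it acts as $G\mapsto i[y,G]$.

For any point $x$ we have $\theta(r-R_p)\le\theta(r-x)(1+|R_p-x|)$. Together with Eq. (S1), this gives

$$
|y_{pq}-\theta(r-x)\delta_{pq}|\le C\,\theta(r-x)^2(1+|R_p-x|)^2e^{-\beta d_{pq}}.
$$

Call $G$ *localized at $x$ with size $w$* if $|G_{pq}|\le we^{-\beta(|R_p-x|+|R_q-x|)}$. Multiples of the identity drop out of commutators. Hence $[y,G]$ is then localized at $x$ with size $Cw\,\theta(r-x)^2$.

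The rows of $k$ belonging to atom $A$ form a matrix localized at $R_A$ with size $C$. Therefore $\hat K=\sum_ak_a\hat V_a$ satisfies

$$\|\hat K''\|\le C\sum_A\theta(r-R_A)^4\le C.$$

The matrix $\phi_p(x)\phi_q(x)$ is localized at $x$ with size $C$, and its integral over $x$ is the identity. Consequently $\hat\rho'=\sum_{pq}\sigma^{(1)}_{pq}\hat E_{pq}$ and $\hat\rho''=\sum_{pq}\sigma^{(2)}_{pq}\hat E_{pq}$. Each $\sigma^{(m)}_{pq}$ is a *neutral* local charge at $R_p$ of size $C\theta(r-R_p)^{2m}e^{-\beta d_{pq}}$. The neutral case of Eq. (S1) and Eq. (S3) now give

$$
\|e\cdot\nabla\hat\Phi'(x)\|\le C\,\theta(r-x)^{7/4}.\tag{S11}
$$

The square of this bound is integrable, so $D(\hat\rho',\hat\rho')=(4\pi)^{-1}\int|\nabla\hat\Phi'|^2$ has bounded norm. Next,

$$
\hat H''=\hat K''+D(\hat\rho',\hat\rho')+\tfrac12\big[D(\hat\rho'',\hat\rho)+D(\hat\rho,\hat\rho'')\big].
$$

Applying Eq. (S2) to each $\sigma^{(2)}_{pq}$ shows that $|\langle\hat H''\rangle_\chi|\le C(1+F(\chi))$ for any state $\chi$.

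Equation (S11) also gives $F(e^{-it\hat Y}\Psi)\le F(\Psi)+C|t|$. By Taylor's theorem, for $|t|\le1$, the average energy of the two states $e^{\pm it\hat Y}\Psi$ exceeds that of $\Psi$ by at most $C(1+F(\Psi))$.

*Weak measurement.* Fix a real, even, normalized function $h$ whose Fourier transform $\tilde h$ is smooth and supported in $[-1,1]$. Measure $\Psi$ with the Kraus operators $h(\lambda-\hat Y)$, $\lambda\in\mathbb R$. Let $\Psi_\lambda$ be the resulting state and $\delta_\lambda$ its energy error. Plancherel's theorem gives

$$
\int h(\lambda-\hat Y)\,\hat H\,h(\lambda-\hat Y)\,d\lambda=\int|\tilde h(t)|^2e^{it\hat Y}\hat He^{-it\hat Y}dt.
$$

Since $|\tilde h|^2$ is an even probability density, $\mathbb E\,\delta_\lambda\le\delta+C(1+F(\Psi))$.

The outcome is distributed as $\lambda=Y+\text{noise}$. Here $Y$ follows the spectral measure of $\hat Y$ in $\Psi$, and the noise is independent with density $h^2$. The conditional mean of $Y$ given $\lambda$ is $\langle\hat Y\rangle_{\Psi_\lambda}$. Its mean square error is at most that of the predictor $\lambda$, which is a constant.

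Equation (S10) and Jensen's inequality therefore give

$$
\|\hat Y\Psi\|^2\le C+\mathbb E\,\langle\hat Y\rangle_{\Psi_\lambda}^2\le C\Lambda^2\Big(1+\frac{\delta+C+CF(\Psi)}{\Lambda}\Big)^{4/5}.
$$

Take the supremum over $r$ and insert $F\le C\sqrt P$:

$$
P\le C\Lambda(1+\delta/\Lambda)^{2/5}+C\Lambda^{3/5}P^{1/5}.
$$

By Young's inequality, the last term is at most $P/2+C\Lambda^{3/4}$. This proves the bound on $P$, and the bound on $F$ follows. ∎

### D. Transfer of One Electron

We now show that $\Lambda\le C$, which with Lemma 3 proves Theorem 1.

Suppose $\Lambda>1$. Then $\Lambda$ is the supremum of

$$L^{-2}\big\langle\hat\Phi_L(r)-\hat\Phi_L(r')-(\hat H-E_0)/L^3\big\rangle$$

over $L$, $r$, $r'$ and states. For a given molecule, this quantity is below one once $L$ is large. We can therefore choose $L,r,r'$ and $\Psi$ with

$$
\langle\hat S_L(r,r')\rangle_\Psi\le1/L.\tag{S12}
$$

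Comparing with scale $2L$ by Eq. (S4) gives

$$0\le\langle\hat S_{2L}(r,r')\rangle_\Psi\le C\Lambda L^2-\tfrac78\,\delta/L^3.$$

Hence $\delta\le C\Lambda L^5$, and Lemma 3 yields $F(\Psi)\le C\Lambda^{1/2}L$.

*Conditioning.* Let $\chi$ be a state with $F(\chi)\le C\Lambda^{1/2}L$. Let $\hat\Pi$ be $\hat n$ or $1-\hat n$ for some spin orbital, with $\langle\hat\Pi\rangle_\chi\ge1/(4n_0)$. Put $\chi_1=\hat\Pi\chi/\|\hat\Pi\chi\|$.

By Lemma 2, $\hat\Pi$ has a bounded commutator with the field, so $F(\chi_1)\le C\Lambda^{1/2}L$. For any $\hat S\ge0$,

$$\hat\Pi\hat S\hat\Pi\le\hat\Pi\hat S\hat\Pi+(1-\hat\Pi)\hat S(1-\hat\Pi)=\tfrac12(\hat S+\hat U_1\hat S\hat U_1).$$

Lemma 2 then gives, for any two points $x,x'$,

$$
\langle\hat S_L(x,x')\rangle_{\chi_1}\le C\big(\langle\hat S_L(x,x')\rangle_\chi+\Lambda^{1/2}/L\big).\tag{S13}
$$

*Finding the electron.* Apply the first part of Lemma 1 to $\Psi$, obtaining an atom $A$ and a spin orbital $\hat c$. By Eq. (S4), $\langle\hat\Phi_L(R_A)\rangle\ge\langle\hat\Phi_L(r)\rangle-CL^2$, so $\langle\hat S_L(R_A,r')\rangle_\Psi\le CL^2$. Condition on this spin orbital being occupied, and call the result $\Psi_1$. Equations (S12) and (S13) give

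$$
\langle\hat S_L(r,r')\rangle_{\Psi_1}\le C\Lambda^{1/2}/L,\qquad\langle\hat S_L(R_A,r')\rangle_{\Psi_1}\le C\Lambda^{1/2}L^2.
$$

*Finding the vacancy.* Apply the second part of Lemma 1 to $\Psi_1$, obtaining an atom $A'$ and a spin orbital $\hat c'$. It differs from $\hat c$, which is occupied with certainty. Replacing $r'$ by $R_{A'}$ in the second inequality raises its left side by at most $CL^2$. Condition on $\hat c'$ being empty, and call the result $\Psi_2$. Then

$$
\langle\hat S_L(r,r')\rangle_{\Psi_2}\le C\Lambda^{1/2}/L,\qquad\langle\hat S_L(R_A,R_{A'})\rangle_{\Psi_2}\le C\Lambda^{1/2}L^2.\tag{S14}
$$

*Moving the electron.* Put $X=\langle\hat\Phi(R_A)-\hat\Phi(R_{A'})\rangle_{\Psi_2}$. Since $\hat H\ge E_0$, the second inequality in Eq. (S14) and Eq. (S4) give

$$
X\ge\Lambda L^2-C\Lambda^{1/2}L^2.
$$

The state $\hat U_2\Psi_2$ again has $N_{\rm e}$ electrons. Equation (S9), the first inequality in Eq. (S14), and Lemma 2 give

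$$
0\le\langle\hat S_L(r,r')\rangle_{\hat U_2\Psi_2}\le C\Lambda^{1/2}/L-X/L^3.
$$

Thus $X\le C\Lambda^{1/2}L^2$. The two bounds on $X$ imply $\Lambda\le C\Lambda^{1/2}$, so $\Lambda\le C$. ∎

## III. Variance of the Gradient

This section proves Theorem 2. Let $\tilde\rho=\rho_0+\sum_av_a\rho_a$ be the charge recorded in one shot, and let $\tilde\Phi$ be its potential. Put $\zeta_{ab}=w_{ab}-v_av_b$, which vanishes unless $a$ and $b$ intersect.

We have $|m_t|\le4$ and $W_t\le C(1+d_t)^{21}$. For intersecting sets, the leaf $ab$ has diameter at most $d_a+d_b$. Every shot therefore satisfies

$$
|v_a|\le C(1+d_a)^{21},\qquad|\zeta_{ab}|\le C(1+d_a)^{21}(1+d_b)^{21}.\tag{S15}
$$

These polynomial factors are absorbed by the exponential decay of $\rho_a$ and $k_a$.

The unbiasedness of $v_a$ and $w_{ab}$ gives

$$
\mathbb E|\nabla\tilde\Phi(r)|^2=\langle|\nabla\hat\Phi(r)|^2\rangle-\sum_{a\cap b\ne\emptyset}\nabla\Phi_{\rho_a}(r)\cdot\nabla\Phi_{\rho_b}(r)\,\mathbb E\,\zeta_{ab}.
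$$

By Eqs. (S1) and (S15), the sum has magnitude at most $C\sum_A\theta(r-R_A)^4\le C$. Theorem 1 then yields

$$
\sup_r\mathbb E|\nabla\tilde\Phi(r)|^2\le C(1+\delta)^{2/5}.\tag{S16}
$$

Equation (5) can be rearranged as

$$
\tilde g_\xi-\partial_\xi e_0=\sum_av_a\,\partial_\xi k_a+\sum_{a\cap b\ne\emptyset}D(\partial_\xi\rho_a,\rho_b)\,\zeta_{ab}+\int\tilde\Phi\,\partial_\xi\rho_0+\sum_av_a\int\tilde\Phi\,\partial_\xi\rho_a.\tag{S17}
$$

The orbitals are orthonormal at every geometry. For $a=\{p,q\}$, including $p=q$, the derivative $\partial_\xi\rho_a$ is therefore a neutral local charge of size $Ce^{-\beta d_{pq}}(j_{\xi p}+j_{\xi q})$. Likewise, $\partial_\xi\rho_0$ is a sum of neutral local charges, one for each core orbital and one for the displaced nucleus. Their sizes add up to at most $C(1+J)$.

By Eqs. (S1), (S6) and (S15), the first two terms of Eq. (S17) are at most $C(1+J)$ in magnitude in every shot.

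For the last two terms, bound $|v_a|$ by Eq. (S15). Then apply Eq. (S2) to $u=\tilde\Phi$, using the root-mean-square norm over shots. Because the charges are neutral, only the field enters. Equation (S16) bounds the norm of these terms by $C(1+J)(1+\delta)^{1/5}$. Since $\partial_\xi e_0$ is not random, Eq. (7) follows.

Let $\Sigma^2$ be the right side of Eq. (7). By Chebyshev's inequality, the mean of $\lceil4\Sigma^2/\epsilon^2\rceil$ shots misses $g_\xi$ by more than $\epsilon$ with probability at most $1/4$. By Hoeffding's inequality, the median of $\lceil8\ln(3N_{\rm a}/p_{\rm f})\rceil$ such means does so with probability at most $p_{\rm f}/(3N_{\rm a})$. A union bound over $\xi$ gives Eq. (8). ∎

## IV. Lower Bounds

This section proves Theorem 3. Take nuclei of unit charge, at least unit distance apart. Each carries the same smooth radial orbital, supported within radius $1/3$ and moving rigidly with it. Assumptions (A1)–(A3) hold, and $J\le C$.

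Let $q_A\in\{-1,0,1\}$ be the occupation of atom $A$ minus one, and let $U>1$ be the on-site repulsion. Suppose $v_{\rm ext}$ equals a constant $v_A$ near each atom. By Newton's theorem, the Hamiltonian in the neutral sector is diagonal:

$$
\hat H=\text{const}+\frac U2\sum_Aq_A^2+\sum_{A<B}\frac{q_Aq_B}{|R_A-R_B|}+\sum_Av_Aq_A.\tag{S18}
$$

The forces are those between the point charges $q_A$.

Both constructions below contain $K\ge4$ *probes*. A probe is a pair of atoms that is either neutral or carries opposite charges. The probes are charged independently. Under hypothesis $k$, probe $k$ is charged with probability $1/2+\Delta$, and every other probe with probability $1/2$. Spins of singly occupied atoms are fixed arbitrarily.

Suppose the gradients under any two hypotheses differ by at least $f\Delta$ in some component. Set $\Delta=3\epsilon/f$. Then an estimate accurate to within $\epsilon$ identifies $k$.

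All these states are diagonal in the occupation basis. Any measurement on $M$ copies can thus be simulated from $M$ classical samples. Each sample has relative entropy at most $4\Delta^2$ with respect to the distribution with all probabilities $1/2$. The mutual information with a uniformly chosen $k$ is therefore at most $4M\Delta^2$. Fano's inequality [21] gives $4M\Delta^2\ge\frac23\ln K-\ln2$, and hence

$$
M\ge c\,f^2\epsilon^{-2}\ln K.\tag{S19}
$$

In both constructions $f\ge1/2$, so $\Delta\le1/2$ as required.

### A. Charged Cubes

Set $v_{\rm ext}=0$. The variable part of Eq. (S18) is then the Coulomb self-energy of $\sum_Aq_A\phi_A^2$. It is nonnegative, so neutral atoms form a ground state.

Place atoms on an $\ell\times\ell\times(2\ell+1)$ block of the unit cubic lattice, with $\ell\ge3$. Any remaining atoms are neutral and placed elsewhere. Put $q=+1$ on the lower cube and $q=-1$ on the upper cube. Form $K=\lfloor\ell^2/2\rfloor$ probes in the middle layer. Every configuration has energy error at most $C\ell^5$.

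The probes exert no vertical force on each other. The two cubes push a charged probe atom in the same vertical direction, with total force at least

$$
2\cdot\frac{\ell^2\cdot\ell(\ell+1)/2}{(\sqrt3\,\ell)^3}\ge\frac\ell6.
$$

Thus we may take $f=\ell/6$. Choose $\ell=\lfloor c_0\delta^{1/5}\rfloor$ with $c_0$ small. Then the energy error is at most $\delta$, and the block has at most $N_{\rm a}$ atoms. Equation (S19) gives $M\ge c\,\epsilon^{-2}\delta^{2/5}\log\delta$. If this choice gives $\ell<3$, then $\delta$ is bounded and the next construction suffices.

### B. Degenerate Dimers

Take $K=N_{\rm a}/2$ vertical dimers of unit length, separated from each other by at least $N_{\rm a}^2$. Set $v_A=U-1$ on the lower atoms and $v_A=0$ on the upper atoms.

By neutrality, we may subtract $\frac12(U-1)\sum_Aq_A$ from Eq. (S18). A dimer with lower and upper charges $q_1,q_2$ then has energy

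$$
\tfrac U2(q_1^2+q_2^2)+q_1q_2+\tfrac12(U-1)(q_1-q_2).
$$

This vanishes at $(0,0)$ and $(-1,1)$, which we use as the two states of a probe. In the other seven cases it equals $1/2$, $U-1/2$, $U+1$ or $2(U-1)$, and so is positive. The interaction between dimers has norm at most $1/2$. Every probe configuration therefore has energy error at most one.

The vertical force on an atom of a charged dimer has magnitude one, up to a contribution of at most $N_{\rm a}^{-3}$ from the other dimers. The mean force is linear in each probe probability. Changing the hypothesis from $k$ thus changes the mean force on dimer $k$ by at least $\Delta/2$. Equation (S19), with $f=1/2$, gives $M\ge c\,\epsilon^{-2}\log N_{\rm a}$.

Taking whichever construction gives the larger bound proves Eq. (9). ∎
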